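\documentclass[twoside,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Partial data uniqueness by energy estimates]{Partial data uniqueness for a time-dependent damping coefficient and potential by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liu, Saksala, and Yan, which states that on a conformally transversally anisotropic manifold, partial Cauchy data of the wave equation determine a time-dependent damping coefficient and potential. The proof rests on the energy identity, classical geometric optics, and a Fourier--Laplace transform in three variables. It uses neither Carleman estimates nor Gaussian beams. It also shows that their injectivity assumption on the attenuated geodesic ray transform can be dropped.
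\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper concerns the recovery of two time-dependent coefficients of a wave equation. The waves are produced by initial and Dirichlet data. They are observed at the final time and on a part of the lateral boundary.

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\ge3$ with smooth boundary, and let $0<T<\infty$. Write $Q=(0,T)\times M^{\mathrm{int}}$ and $\Sigma=(0,T)\times\p M$. We work in the following class of manifolds.

\begin{defn}
The manifold $(M,g)$ is conformally transversally anisotropic (CTA) if $M$ is a compact domain in $\R\times M_0^{\mathrm{int}}$ and $g=c(e\oplus g_0)$, where $e$ is the Euclidean metric on $\R$, the function $c$ is smooth and positive, and $(M_0,g_0)$ is a smooth compact Riemannian manifold of dimension $n-1$, each component of which has nonempty smooth boundary.
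\end{defn}

Points of $M$ are written as $x=(x_1,x')$ with $x_1\in\R$ and $x'\in M_0$. For a damping coefficient $a\in W^{1,\infty}(Q)$ and a potential $q\in C(\overline Q)$, both possibly complex valued, consider
\[
\mathcal L_{c,g,a,q}=c(x)^{-1}\p_t^2-\Delta_g+a(t,x)\p_t+q(t,x).
\]
Let $\nu$ be the outward unit normal of $\p M$. Fix an open neighborhood $V'\subset\p M$ of $\p M_-=\{x\in\p M:\p_\nu x_1\le0\}$, and put $V=(0,T)\times V'$. The partial Cauchy data are
\[
\mathcal C_{g,a,q}=\{(u|_\Sigma,u|_{t=0},u|_{t=T},\p_tu|_{t=0},\p_\nu u|_V):u\in H^1(0,T;L^2(M)),\ \mathcal L_{c,g,a,q}u=0\}.
\]
The meaning of the traces is recalled in Section \ref{sec:data}. We prove the following.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a CTA manifold of dimension $n\ge3$, and let $T>0$. Let $a_1,a_2\in W^{1,\infty}(Q)$ and $q_1,q_2\in C(\overline Q)$ satisfy $a_1=a_2$ and $q_1=q_2$ on $\p Q$. If $\mathcal C_{g,a_1,q_1}=\mathcal C_{g,a_2,q_2}$, then $a_1=a_2$ and $q_1=q_2$ in $Q$.
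\end{thm}

Liu, Saksala, and Yan \cite[Theorem 1.2]{LSY} proved this under an additional hypothesis, their Assumption 1. It requires the attenuated geodesic ray transform of $(M_0,g_0)$, taken over nontangential geodesics, to be injective on $C(M_0)$ for all small smooth attenuations. That hypothesis excludes closed components of $M_0$, so Theorem \ref{thm:main} contains their result. Theorem \ref{thm:main} also covers transversal manifolds for which the hypothesis fails, such as a round sphere with a small cap removed \cite[Section 1]{DKLS}.

\subsection{Previous literature}

Oscillating geometric optics solutions were used to recover time-independent potentials by Rakesh and Symes \cite{RaSy}, and time-dependent ones by Stefanov \cite{St} and by Ramm and Sj\"ostrand \cite{RaSj}. On manifolds, with full lateral data, Feizmohammadi, Ilmavirta, Kian, and Oksanen \cite{FIKO} reduced the problem to the light ray transform, which they inverted assuming injectivity of the geodesic ray transform.

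The closest results with partial data combine exponentially growing solutions with Carleman estimates, as Bukhgeim and Uhlmann \cite{BU} did for elliptic equations. In Euclidean domains, Kian recovered the potential \cite{Ki17} and both coefficients \cite{Ki16}. Kian and Oksanen \cite{KO} recovered the potential on CTA manifolds with simple $M_0$. The proof in \cite{LSY}, which is the only earlier proof of that result known to us, uses boundary and negative order Carleman estimates, Gaussian beams, and a $\overline\p$-equation for the amplitudes. The sequel \cite{LSY2} treats the potential alone with restricted Dirichlet data, a case that we do not consider. Both \cite{LSY2} and the recent parabolic analogues \cite{LP,ZDJ} retain a ray transform assumption.

Several of our ingredients are known. The construction in Proposition \ref{prop:GO} is classical. We follow \cite[Section 2]{KO} in building the phase from a distance function and in estimating the remainder by integration in time; see \cite{BB} for the damped equation and \cite{Ki16} for smoothing the amplitude. Lemma \ref{lem:ray} combines Fourier slicing and analyticity, as in \cite{St}, with the idea of restricting a ray transform on a product to totally geodesic submanifolds. That idea appears in \cite[Section 1]{DKLS} and \cite[Theorem 1.3]{Sa}; see also \cite{Il} for pseudo-Riemannian products. What we add is the choice of rays described below and the energy argument of Proposition \ref{prop:final}, which takes the place of the Carleman estimates.

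\subsection{Outline for the proof of Theorem \ref{thm:main}}

We use only light rays that are almost parallel to $-\p_{x_1}$. During the time interval $[0,T]$ such a ray moves less than the injectivity radius in the transversal variable. Hence there is a smooth real phase near it, whatever the geometry of $M_0$. Moreover, the ray can cross the unobserved set $\p M\setminus V'$ only inward.

We send a high frequency wave along these rays and consider the difference of the two solutions that have the same data. The energy identity shows that this difference, extended by zero outside $M$, is close to a geometric optics wave up to time $T$. The unknown Neumann data do not contribute, because the amplitude of that wave is zero wherever it enters $M$. The difference vanishes at $t=T$, and hence so does the amplitude. This gives the integrals of $a_1-a_2$, and afterwards of $q_1-q_2$, along the rays. Finally, the rays over one transversal geodesic are straight lines in a copy of $\R^{1+2}$, where a Fourier--Laplace transform recovers the integrand.

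Section \ref{sec:data} discusses the data, and Section \ref{sec:energy} contains two energy estimates. The geometric optics solutions are studied in Section \ref{sec:GO}, and the proof is completed in Section \ref{sec:proof}.

\section{Definition of the Partial Cauchy Data}\label{sec:data}

The traces are the usual weak ones, as in \cite{Ki16,LSY}. Let $u\in H^1(0,T;L^2(M))$ satisfy $(c^{-1}\p_t^2-\Delta_g)u\in L^2(Q)$. Then $u\in C([0,T];L^2(M))$ and $\p_tu\in C([0,T];H^{-2}(M))$, which defines the traces at $t=0$ and $t=T$. For $\theta\in C_0^\infty(0,T)$, both $\int\theta u\,dt$ and its Laplacian lie in $L^2(M)$. Such a function has Dirichlet and Neumann traces in $H^{-1/2}(\p M)$ and $H^{-3/2}(\p M)$, and satisfies Green's formula against $C^\infty(M)$ \cite[Chapter 2, Section 6]{LM}. This defines $u|_\Sigma$ and $\p_\nu u|_\Sigma$ as distributions.

The conformal factor is removed in the standard way \cite[Section 2]{DKLS}. We have
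\[
c^{\frac{n+2}4}\circ\mathcal L_{c,g,a,q}\circ c^{-\frac{n-2}4}=\p_t^2-\Delta_{e\oplus g_0}+ca\,\p_t+cq-c^{\frac{n+2}4}\Delta_g\big(c^{-\frac{n-2}4}\big).
\]
The data of $u$ and of $c^{\frac{n-2}4}u$ determine each other, and $\p M_-$ is unchanged. We therefore assume from now on that $c=1$ and that the hypotheses of Theorem \ref{thm:main} hold. We write
\[
\Box=\p_t^2-\Delta_g,\qquad L_j=\Box+a_j\p_t+q_j,\qquad a=a_1-a_2,\qquad q=q_1-q_2,
\]
and introduce the spaces
\begin{align*}
\cH&=\{w\in C([0,T];H^1_0(M))\cap C^1([0,T];L^2(M)):\Box w\in L^2(Q),\ w(0)=\p_tw(0)=0\},\\
\cH_V&=\{w\in\cH:w(T)=0,\ \p_\nu w|_V=0\}.
\end{align*}

We use the following classical result on the direct problem; see \cite[Theorem 2.1]{LLT} and \cite[Theorem 2.30]{KKL}. Bounded lower order terms are included by iteration and Gr\"onwall's inequality. Let $L$ be one of $\Box,L_1,L_2$. For each $F\in L^2(Q)$ there is a unique $w\in\cH$ with $Lw=F$, and
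\begin{equation}\label{eq:direct}
\|w(t)\|_{H^1(M)}+\|\p_tw(t)\|_{L^2(M)}+\|\p_\nu w\|_{L^2((0,t)\times\p M)}\le C\|F\|_{L^2((0,t)\times M)}
\end{equation}
for $0\le t\le T$. If $w\in\cH$ and $\Box w\in C_0^\infty(Q)$, then $w\in C^\infty(\overline Q)$.

The equality of the Cauchy data is used only through the next lemma.

\begin{lem}\label{lem:difference}
If $u\in H^1(Q)$ and $L_2u=0$, then there is $w\in\cH_V$ with $L_1w=a\p_tu+qu$.
\end{lem}

\begin{proof}
Let $\tilde u\in H^1(0,T;L^2(M))$ solve $L_1\tilde u=0$ with the same partial Cauchy data as $u$. Then $w=u-\tilde u$ satisfies the stated equation, and its five traces vanish. It remains to check that $w\in\cH$.

Subtract from $w$ the element of $\cH$ that has the same image under $\Box$. The result $z\in H^1(0,T;L^2(M))$ satisfies $\Box z=0$ with zero Dirichlet and initial traces. Let $(e_k)$ be an orthonormal basis of Dirichlet eigenfunctions, with $-\Delta_ge_k=\mu_k^2e_k$ and $\mu_k>0$. Green's formula and $z(0)=0$ give $(z(t),e_k)=b_k\mu_k^{-1}\sin(\mu_kt)$ for some constants $b_k$. Since $\p_tz\in L^2(Q)$ and $\int_0^T\cos^2(\mu_kt)\,dt\to T/2$, we have $\sum|b_k|^2<\infty$. Thus $0=\p_tz(0)=\sum b_ke_k$ in $L^2(M)$, and $z=0$.
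\end{proof}

\section{Energy Estimates}\label{sec:energy}

Embed $(M_0,g_0)$ in a closed manifold $(N,g_0)$ of the same dimension, and equip $X=\R\times N$ with the metric $g=e\oplus g_0$. Extend $a_1$ and $q_1$ to bounded continuous functions on $[0,T]\times X$. Extend $a$ and $q$ by zero outside $Q$, and set $a_2=a_1-a$ and $q_2=q_1-q$ there. All these extensions are continuous, because $a=q=0$ on $\p Q$.

The first estimate compares an element of $\cH$ with a smooth function on $[0,T]\times X$ that satisfies no boundary condition.

\begin{lem}\label{lem:compare}
Let $w\in\cH$ and $F=L_1w$, and extend both by zero to $[0,T]\times X$. Let $v\in C^\infty([0,T]\times X)$ have compact support and satisfy $v(0)=0$. Then for $0\le t\le T$,
\[
\|\nabla_g(w-v)(t)\|^2_{L^2(X)}\le C\Big(\|\p_tv(0)\|^2_{L^2(X)}+\|F-L_1v\|^2_{L^2((0,T)\times X)}+\int_0^t\!\!\int_{\p M}|\p_\nu w|\,|\p_tv|\Big),
\]
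where $C$ is independent of $w$, $v$, and $t$.
\end{lem}

\begin{proof}
By \eqref{eq:direct} and density, we may assume that $\Box w\in C_0^\infty(Q)$, so that $w$ is smooth on $\overline Q$. Put $z=w-v$ and
\[
E(t)=\int_X\big(|\p_tz|^2+|\nabla_gz|^2+|z|^2\big)\,dV_g.
\]
Differentiate $E$, and apply Green's formula in $M$ and in $X\setminus M$. On $\p M$ we have $\p_tz=-\p_tv$ from both sides, while the inner value of $\p_\nu z$ exceeds the outer one by $\p_\nu w$. Therefore
\[
\tfrac12E'(t)=\Re\int_{X\setminus\p M}(\Box z+z)\,\overline{\p_tz}\,dV_g-\Re\int_{\p M}\p_\nu w\,\overline{\p_tv}\,dS_g.
\]
Away from $\p M$ we have $\Box z=F-L_1v-a_1\p_tz-q_1z$. Hence
\[
E'(t)\le CE(t)+\|(F-L_1v)(t)\|^2_{L^2(X)}+2\int_{\p M}|\p_\nu w|\,|\p_tv|\,dS_g.
\]
Since $E(0)=\|\p_tv(0)\|^2_{L^2(X)}$, the claim follows from Gr\"onwall's inequality.
\end{proof}

The second estimate gains a power of the frequency when the source oscillates in time. We write $IF(t,x)=\int_0^tF(s,x)\,ds$.

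\begin{lem}\label{lem:L2}
Every $r\in\cH$ satisfies $\|r\|_{L^2(Q)}\le C\|IL_2r\|_{L^2(Q)}$.
\end{lem}

\begin{proof}
The function $R=Ir$ belongs to $\cH$. Integration by parts in time gives
\[
\Box R=I\Box r=IL_2r-a_2r+I\big((\p_ta_2-q_2)r\big).
\]
Since $\p_tR=r$, estimate \eqref{eq:direct} with $L=\Box$ yields
\[
\|r(t)\|^2_{L^2(M)}\le C\|IL_2r\|^2_{L^2(Q)}+C\int_0^t\|r(s)\|^2_{L^2(M)}\,ds.
\]
Now apply Gr\"onwall's inequality.
\end{proof}

\section{Construction of Geometric Optics Solutions}\label{sec:GO}

\subsection{Rays and phase function}

The set $K=\p M\setminus V'$ is compact and disjoint from $\p M_-$. Thus $\p_\nu x_1\ge m$ on $K$ for some $m\in(0,1]$. Choose $\rho>0$ so that $3\rho$ is less than the injectivity radius of $N$, and put $\eps_0=\min\{m/2,\rho/T\}$. We consider the light rays
\begin{equation}\label{eq:ray}
\ell(t)=\big(t,\ y-\beta t,\ \gamma(\eps t)\big),\qquad 0\le t\le T,
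\end{equation}
where $y\in\R$, $0<\eps<\eps_0$, $\beta=\sqrt{1-\eps^2}$, and $\gamma\colon\R\to N$ is any unit speed geodesic.

Fix such a ray for the rest of this section. Let $\psi(x')$ be the distance in $N$ from $\gamma(-\rho)$ to $x'$, and define
\[
\phi(t,x)=t+\beta x_1-\eps\psi(x'),\qquad \cU=\{(t,x)\in[0,T]\times X:0<\psi(x')-\eps t<2\rho\}.
\]
On $\cU$ we have $0<\psi<3\rho$, so $\phi$ is smooth there and $\p_t\phi=|\nabla_g\phi|=1$. The flow of the vector field
\[
Z=\p_t-\nabla_g\phi=\p_t-\beta\p_{x_1}+\eps\nabla_{g_0}\psi
\]
identifies $\cU$ with $[0,T]\times\cU_0$, where $\cU_0=\R\times\{0<\psi<2\rho\}$. In these coordinates $Z$ is the derivative in the first variable. The integral curves of $Z$ project to unit speed geodesics of $X$, and $\ell$ is one of these curves.

Since $\eps<m/2$ and $\beta>3/4$, at the points of $\cU$ with $x\in K$ we have
\[
\langle-\nabla_g\phi,\nu\rangle_g\le-\beta m+\eps\le-m/4.
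\]
Follow the integral curve of $Z$ backward from such a point for a short time $s$. By Taylor's formula, the signed distance to $\p M$, taken positive outside $M$, is then at least $ms/4-Cs^2$, with $C$ independent of the point. Hence there is $\delta>0$ with the following property:
\begin{equation}\label{eq:entry}
\parbox{0.8\textwidth}{an integral curve of $Z$ that lies over $K$ at time $t$ lies over $X\setminus M$ at all times in $[t-\delta,t)\cap[0,T]$.}
\end{equation}

\subsection{Transport equation and the amplitude}

By an \emph{amplitude} we mean a continuous function $B$ with compact support in $\cU$ such that $ZB$ exists and is continuous. The support may meet $\{t=0\}$ and $\{t=T\}$. Amplitudes, and their products with $e^{i\lambda\phi}$, are extended by zero to $[0,T]\times X$. For a smooth amplitude $B$ and $\lambda>0$,
\begin{equation}\label{eq:conj}
L_j(e^{i\lambda\phi}B)=e^{i\lambda\phi}(i\lambda P_jB+L_jB),\qquad P_j=2Z+\Box\phi+a_j.
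\end{equation}
The transport equation $P_jB=G$ is a linear ordinary differential equation along each integral curve of $Z$. If $G$ and the initial value $B(0)$ are continuous and compactly supported, its solution is an amplitude.

Every amplitude $B$ can be \emph{approximated by smooth amplitudes} in the following sense: there are smooth amplitudes $B_k$, supported in a fixed compact subset of $\cU$, such that $B_k\to B$ and $P_jB_k\to P_jB$ uniformly. If $B(0)=0$, we may take $B_k(0)=0$. To see this, write $B=B(0)+\int_0^tZB$ in the flow coordinates, and approximate $B(0)$ and $ZB$ uniformly by smooth functions.

\begin{prop}\label{prop:GO}
Let $A$ be an amplitude with $P_2A=0$. There are $\lambda_k\to\infty$ and solutions $u_k\in H^1(Q)$ of $L_2u_k=0$ such that
\begin{equation}\label{eq:GO}
\|u_k-e^{i\lambda_k\phi}A\|_{L^2(Q)}+\lambda_k^{-1}\|\p_tu_k-i\lambda_ke^{i\lambda_k\phi}A\|_{L^2(Q)}\to0.
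\end{equation}
\end{prop}

\begin{proof}
Given $\eta>0$, choose a smooth amplitude $B$ with $|B-A|\le\eta$ and $|P_2B|\le\eta$. Let $r\in\cH$ solve $L_2r=-L_2(e^{i\lambda\phi}B)$, so that $u=e^{i\lambda\phi}B+r$ solves $L_2u=0$. By \eqref{eq:direct} and \eqref{eq:conj},
\[
\limsup_{\lambda\to\infty}\lambda^{-1}\|\p_tr\|_{L^2(Q)}\le C\eta.
\]
Here and below $C$ is independent of $\eta$ and $B$. Since $P_2B\in W^{1,\infty}(Q)$ and $\p_t\phi=1$, integration by parts in \eqref{eq:conj} gives
\[
IL_2r=-\big[e^{i\lambda\phi}P_2B\big]_0^t+I\Big(e^{i\lambda\phi}\big(\p_t(P_2B)-L_2B\big)\Big).
\]
The first term on the right is bounded by $2\eta$. The second is bounded uniformly in $\lambda$. As $\phi-t$ is independent of $t$, it tends to zero almost everywhere by the Riemann--Lebesgue lemma, and hence also in $L^2(Q)$. Lemma \ref{lem:L2} now gives
\[
\limsup_{\lambda\to\infty}\|r\|_{L^2(Q)}\le C\eta.
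\]
To obtain \eqref{eq:GO}, take $\eta=1/k$ and then take $\lambda=\lambda_k\ge k$ large enough.
\end{proof}

\subsection{Vanishing of the amplitude at the final time}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:final}
Let $D$ be an amplitude such that $D(0)=0$ and $G=P_1D$ vanishes outside $Q$. Suppose that there are $\lambda_k\to\infty$ and $w_k\in\cH_V$ with
\begin{equation}\label{eq:source}
\|L_1w_k-i\lambda_ke^{i\lambda_k\phi}G\|_{L^2(Q)}=o(\lambda_k).
\end{equation}
Then $D(T)=0$.
\end{prop}

\begin{proof}
\textit{Step 1: An inequality for $D$.} Put $\Omega_t=X\setminus M$ for $t<T$, and $\Omega_T=X$. The zero extension of $w_k(t)$ vanishes in $\Omega_t$ for every $t\in[0,T]$. We claim that
\begin{equation}\label{eq:key}
\|D(t)\|^2_{L^2(\Omega_t)}\le C\|D\|_{L^2((0,t)\times K)},\qquad0\le t\le T.
\end{equation}

Let $B$ be a smooth amplitude with $B(0)=0$, and apply Lemma \ref{lem:compare} to $w_k$ and $v_k=e^{i\lambda_k\phi}B$. Since $|\nabla_g\phi|=1$,
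\[
\|\nabla_g(w_k-v_k)(t)\|_{L^2(X)}\ge\|\nabla_gv_k(t)\|_{L^2(\Omega_t)}=\lambda_k\|B(t)\|_{L^2(\Omega_t)}+\cO(1).
\]
We estimate the three terms on the right-hand side of the lemma. First, $\|\p_tv_k(0)\|_{L^2(X)}=\cO(1)$ because $B(0)=0$. Second, let $F_k$ be the zero extension of $L_1w_k$. Since $G$ vanishes outside $Q$, \eqref{eq:conj} and \eqref{eq:source} give
\[
\|F_k-L_1v_k\|_{L^2((0,T)\times X)}=\lambda_k\|G-P_1B\|_{L^2((0,T)\times X)}+o(\lambda_k).
\]
Third, $\p_\nu w_k$ vanishes on $V$, and $\|\p_\nu w_k\|_{L^2(\Sigma)}\le C\lambda_k$ by \eqref{eq:direct} and \eqref{eq:source}. Thus
\[
\int_0^t\!\!\int_{\p M}|\p_\nu w_k|\,|\p_tv_k|\le C\lambda_k^2\|B\|_{L^2((0,t)\times K)}+\cO(\lambda_k).
\]
Dividing by $\lambda_k^2$ and letting $k\to\infty$, we obtain
\[
\|B(t)\|^2_{L^2(\Omega_t)}\le C\|G-P_1B\|^2_{L^2((0,T)\times X)}+C\|B\|_{L^2((0,t)\times K)},
\]
with $C$ independent of $B$. Approximating $D$ by smooth amplitudes proves \eqref{eq:key}.

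\textit{Step 2: Induction in time.} Suppose that $D=0$ on $[0,\tau]\times K$ for some $\tau\in[0,T)$. This holds for $\tau=0$. By \eqref{eq:key} and continuity, $D(\tau)=0$ in $X\setminus M$.

Let $(t,x)\in\cU$ with $x\in K$ and $\tau<t\le\tau+\delta$. By \eqref{eq:entry}, the integral curve of $Z$ through $(t,x)$ lies over $X\setminus M$ during the time interval $[\tau,t)$. On this piece of the curve $G=0$. Hence $D$ solves a homogeneous linear ordinary differential equation there, and it vanishes at time $\tau$. It follows that $D(t,x)=0$. Since $D=0$ outside $\cU$, we have shown that $D=0$ on $[0,\min\{\tau+\delta,T\}]\times K$.

After finitely many steps, $D=0$ on $[0,T]\times K$. Now \eqref{eq:key} with $t=T$ gives $D(T)=0$ in $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that the rays \eqref{eq:ray} suffice to determine a function.

\begin{lem}\label{lem:ray}
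Let $f\in C(\R\times X)$ vanish outside $Q$. If $\int_0^Tf(\ell(t))\,dt=0$ for every ray $\ell$ of the form \eqref{eq:ray}, then $f=0$.
\end{lem}

\begin{proof}
Let $x'\in M_0$. By the Hopf--Rinow theorem, there is a unit speed geodesic $\gamma\colon\R\to N$ with $\gamma(0)\in\p M_0$ and $x'\in\gamma([0,\infty))$. The projection of $M$ to $N$ is a compact subset of $M_0^{\mathrm{int}}$, so there is $d>0$ such that $f(t,x_1,\gamma(s))=0$ for $|s|\le d$. Define
\[
F(t,x_1,s)=\begin{cases}f(t,x_1,\gamma(s)),&s\ge0,\\0,&s<0.\end{cases}
\]
This function is bounded and continuous on $\R^3$, and it vanishes for $(t,x_1)$ outside a compact set. For $0<\eps<\min\{\eps_0,d/T\}$ and $\beta=\sqrt{1-\eps^2}$ we have
\begin{equation}\label{eq:flat}
\int_0^TF(t,y-\beta t,s+\eps t)\,dt=0,\qquad(y,s)\in\R^2.
\end{equation}
Indeed, for $s\ge0$ this is the hypothesis for the geodesic $\gamma(s+\cdot)$. For $s<0$ the integrand is zero, since $s+\eps t<d$.

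Fix $\xi\in\R$ and $\sigma\in1+i\R$. The function
\[
H(\zeta)=\int_{\R^3}e^{-i\zeta t-i\xi x_1-\sigma s}F(t,x_1,s)\,dt\,dx_1\,ds
\]
is entire. Multiply \eqref{eq:flat} by $e^{-i\xi y-\sigma s}$ and integrate in $(y,s)$. The integral converges absolutely, and a change of variables gives
\[
H(\beta\xi+i\eps\sigma)=0.
\]
The point $\beta\xi+i\eps\sigma$ has imaginary part $\eps$ and tends to $\xi$ as $\eps\to0$. Thus the zeros of $H$ accumulate, and $H\equiv0$. As $\xi$ and $\sigma$ were arbitrary, the Fourier transform of $e^{-s}F\in L^1(\R^3)$ vanishes. Hence $F=0$, and in particular $f(\cdot,\cdot,x')=0$.
\end{proof}

Now fix a ray $\ell$ of the form \eqref{eq:ray}, and use the notation of Section \ref{sec:GO}. Choose $\chi\in C_0^\infty(\cU_0)$ equal to $1$ at the initial point of $\ell$. For $j=1,2$, let $A_j$ be the amplitude with $P_jA_j=0$ and $A_j(0)=\chi$. Then
\begin{equation}\label{eq:A}
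A_j(\ell(t))=\exp\Big(-\frac12\int_0^t(\Box\phi+a_j)(\ell(s))\,ds\Big).
\end{equation}
Let $\lambda_k$ and $u_k$ be given by Proposition \ref{prop:GO} with $A=A_2$. By Lemma \ref{lem:difference}, there are $w_k\in\cH_V$ with
\begin{equation}\label{eq:w}
L_1w_k=a\p_tu_k+qu_k.
\end{equation}

\subsection{Uniqueness of the damping coefficient}

The amplitude $D=A_2-A_1$ satisfies $D(0)=0$ and $P_1D=aA_2$. By \eqref{eq:GO} and \eqref{eq:w},
\[
\|L_1w_k-i\lambda_ke^{i\lambda_k\phi}aA_2\|_{L^2(Q)}=o(\lambda_k).
\]
Proposition \ref{prop:final} gives $A_1(T)=A_2(T)$. In view of \eqref{eq:A}, this implies
\[
\int_0^Ta(\ell(t))\,dt\in4\pi i\,\mathbb Z.
\]
This holds for every ray \eqref{eq:ray}. For fixed $\eps$ and $\gamma$, the integral is continuous in $y$ and vanishes for large $|y|$, so it is always zero. By Lemma \ref{lem:ray}, $a_1=a_2$.

\subsection{Uniqueness of the potential}

We now have $a=0$, so $P_1=P_2$ and $A_1=A_2$. The functions $i\lambda_kw_k$ belong to $\cH_V$, and \eqref{eq:GO} and \eqref{eq:w} give
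\[
\|L_1(i\lambda_kw_k)-i\lambda_ke^{i\lambda_k\phi}qA_2\|_{L^2(Q)}=o(\lambda_k).
\]
Let $D$ be the amplitude with $P_1D=qA_2$ and $D(0)=0$. Along $\ell$ it equals
\[
D(\ell(t))=\frac12A_2(\ell(t))\int_0^tq(\ell(s))\,ds.
\]
Proposition \ref{prop:final} gives $D(T)=0$, while $A_2(\ell(T))\ne0$ by \eqref{eq:A}. Hence $q$ integrates to zero along every ray \eqref{eq:ray}, and Lemma \ref{lem:ray} yields $q_1=q_2$. Theorem \ref{thm:main} is proved. \qed

\end{document}
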